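\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fk{{\mathfrak k}}
\newcommand\ff{{\mathfrak f}}
\newcommand\bG{{\mathbf G}}
\newcommand\bQ{{\mathbf Q}}
\newcommand\db{{\bar\partial}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
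\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\diag{diag}

\begin{document}

\title{On Lie algebra models for the Dolbeault cohomology of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under three hypotheses, Console, Fino and Kasuya showed that a finite cover of a complex solvmanifold has the Dolbeault cohomology of a Lie algebra with a complex structure. We prove a dichotomy valid for every invariant complex structure $J$. Either the Hodge numbers of the finite covers are unbounded, or one complex Lie algebra, with a subalgebra of half its dimension, computes the Dolbeault and de Rham cohomologies of all sufficiently large finite covers. The second case occurs whenever $J$ maps the derived algebra into the nilradical. In the second case the Dolbeault model can be taken to be a real Lie algebra with a complex structure, provided that $J$ commutes with a maximal compact torus; for completely solvable groups this is no restriction. Without hypotheses, a real model of the same dimension exists for all complex solvmanifolds exactly in complex dimension at most two.
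\end{abstract}

\maketitle

\section{Introduction}

A \emph{solvmanifold} is a compact quotient $X=\Gamma\backslash G$, where $\Gamma$ is a lattice in a simply connected solvable Lie group $G$. When $G$ is nilpotent, the Lie algebra $\g$ of $G$ computes the de Rham cohomology of $X$, by Nomizu's theorem \cite{Nom}. For solvable groups this can fail, and two remedies are known. Guan \cite{Guan} and Console--Fino \cite{CF}, the latter using work of Witte \cite{Wit}, showed that a finite cover of $X$ always has the cohomology of a modified Lie algebra. Kasuya \cite{K1} computed the cohomology of $X$ by invariant forms twisted by characters.

Suppose now that $G$ carries a left-invariant complex structure $J$, so that $X$ is a \emph{complex solvmanifold}, say of complex dimension $n$. Its Dolbeault cohomology has been determined in the following cases, among others.
\begin{itemize}
\item $G$ is nilpotent. After the partial results in \cite{Sak,CFGU,CF0,FRR}, Hasegawa, Sillari and Tomassini \cite{HST} recently proved that invariant forms always suffice.
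\item $X$ is of splitting type or complex parallelizable \cite{K2,K3}.
\item $X$ is an Oeljeklaus--Toma manifold \cite{OT,K4} or an Endo--Pajitnov manifold \cite{OS}.
\end{itemize}
The Dolbeault counterpart of the theorem of Guan and Console--Fino would be the following statement.
\begin{itemize}
\item[$(*)$] \emph{There are a finite index subgroup $\tilde\Gamma\subset\Gamma$ and a real Lie algebra $\breve\g$ of dimension $2n$, with a complex structure $\breve J$, such that $H^{*,*}_\db(\tilde\Gamma\backslash G)\cong H^{*,*}_\db(\breve\g,\breve J)$.}
\end{itemize}
Console, Fino and Kasuya \cite[Theorem 6.4]{CFK} proved $(*)$ under three hypotheses: $J$ preserves the nilradical $\fn$, so that the Mostow fibration is holomorphic; $J$ commutes with the semisimple part $\Ad_s$ of the adjoint representation;\footnote{Condition 4.2 of \cite{CFK} is formulated on $\fn$. The construction in Sections 5 and 6 there uses that $J$ commutes with $\Ad_s$ on all of $\g$, and we quote the theorem in this form.} and invariant forms compute the Dolbeault cohomology of the fibre. The last hypothesis is superfluous by \cite{HST}. Our purpose is to find out what is true without the other two. We obtain the following results.

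\begin{enumerate}
\item For an \emph{arbitrary} complex solvmanifold, the Hodge numbers of the finite covers are bounded if and only if some finite cover is parallelized by a complex Lie algebra $\fl$, with a subalgebra $\fr$ spanning $T^{0,1}$, such that $(\fl,\fr)$ computes the Dolbeault cohomology of all further finite covers. The same pair then computes their Fr\"olicher spectral sequence and de Rham cohomology (Theorem \ref{main}).
\item Suppose that $J$ commutes with a maximal compact torus of the Zariski closure of $\Ad(G)$, which is automatic if $G$ is completely solvable. Then boundedness is necessary and sufficient for $(*)$ to hold for $\Gamma$ and all its finite index subgroups (Theorem \ref{main}).
\item Boundedness holds whenever $J[\g,\g]\subset\fn$. This covers all holomorphic Mostow fibrations, all abelian complex structures and all solvmanifolds satisfying the $\partial\db$-lemma. Hence $(*)$ holds if $J[\g,\g]\subset\fn$ and $J$ commutes with a maximal compact torus, which weakens both remaining hypotheses of \cite{CFK} (Corollary \ref{cor}).
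\item The statement $(*)$ holds for all complex solvmanifolds of dimension $n$ if and only if $n\le2$. For $n\ge4$ it fails even if $\breve\g$ may have any finite dimension. It also fails for a fourfold with holomorphic Mostow fibration (Theorem \ref{false}).
\end{enumerate}

The modifications in Section \ref{s:mod} develop those of \cite{Wit,CF,CFK} and use twisted forms as in \cite{K1,K2}. The dichotomy comes from the action of the commensurator of $\Gamma$ on harmonic forms (Section \ref{s:cov}). In Section \ref{s:most} we adapt the idea of \cite{HST} of solving the $\db$-equation with growth conditions in polynomial coordinates. We do not give a Lie-algebraic test for boundedness in all cases, and we do not claim that the condition on the compact torus is necessary for $(*)$.

\section{Preliminaries}

We put $\fq=\g^{0,1}\subset\g_\C$ and $\g'=[\g,\g]$, and we denote by $N$ the nilradical of $G$. Recall that $G$ is unimodular, $\Gamma\cap N$ is a lattice in $N$, and $G/\Gamma N$ is a compact torus \cite{Rag}. The letter $\Gamma'$ always denotes a finite index subgroup of $\Gamma$. We write $X_{\Gamma'}=\Gamma'\backslash G$ and regard forms on $X_{\Gamma'}$ as forms on $G$.

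\subsection{Dolbeault algebras and harmonic forms}
Let $\fl$ be a complex Lie algebra and $\fr$ a subalgebra. Filter $\bigwedge\fl^*$ by the powers of the ideal generated by $\fr^\perp$. The associated graded object is a differential bigraded algebra (DBA)
\[
D(\fl,\fr),\qquad D^{p,q}(\fl,\fr)=C^q\bigl(\fr,\textstyle\bigwedge^p\fr^\perp\bigr).
\]
In particular $D=D(\g_\C,\fq)$ is the DBA of left-invariant forms. For a $\fq$-module $V$ put $D(V)=C^*(\fq,V\otimes\bigwedge\fq^\perp)=V\otimes D$. Then $A^{*,*}(X_{\Gamma'})=D(C^\infty(X_{\Gamma'}))$.

Fix a left-invariant Hermitian metric. The operators $\db$ and $\db^*$ are left-invariant. Hence left translations preserve harmonic forms on $G$, and Hodge numbers do not decrease in finite covers. We shall use the following two facts repeatedly.

\begin{itemize}
\item[(F1)] By Cartan's formula, the action of $Y\in\fq$ on $D(V)$ is null-homotopic. If $Y\in\fq\cap\fn_\C$ acts bijectively on $V$, then it acts bijectively on $D(V)$, being nilpotent on $D$. In that case $D(V)$ is acyclic.
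\item[(F2)] Let $V$ consist of the smooth functions in a closed right-invariant subspace of $L^2(X_{\Gamma'})$. The orthogonal projection onto $V$ commutes with $\db$ and $\db^*$. So if $D(V)$ is acyclic, the coefficients of all harmonic forms on $X_{\Gamma'}$ are orthogonal to $V$.
\end{itemize}

\subsection{Roots and tori}
Let $H=(\g_\C/\g'_\C)^*$ be the space of closed invariant $1$-forms. For $\mu\in H$ let $e^\mu\colon G\to\C^*$ be the character with differential $\mu$. Consider the following $\Q$-subspaces of $H$:
\begin{align*}
K&=\{\kappa:\kappa|_\fq=0\},& P&=\{\mu:\bar\mu=-\mu,\ e^\mu(\Gamma)\text{ is finite}\},\\
W&=\text{the $\Q$-span of the roots of }\g,& R&=W\cap(K+P).
\end{align*}
Restriction to $\fq$ is injective on real forms and on imaginary forms. In particular $K\cap P=0$.

Let $\bG$ be the Zariski closure of $\Ad(G)$ in $GL(\g_\C)$. It is a connected solvable group of automorphisms, defined over $\R$. It acts trivially on $\g_\C/\g'_\C$, and $[\Lie\bG,\Lie\bG]=\ad\g'_\C$ (see \cite{Bor} for the facts on algebraic groups that we use). The map $\chi\mapsto d\chi\circ\ad$ identifies the rational characters $X^*(\bG)\otimes\Q$ with $W$. For a torus $S\subset\bG$ let $S^\perp\subset W$ be its annihilator. The weights of $S$ then lie in $W/S^\perp$, and $\Lie S=\Hom_\Q(W/S^\perp,\C)$.

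Let $\bQ$ be the identity component of the stabilizer of $\fq$ in $\bG$, and let $T_1$ be a maximal torus of $\bQ$. Since $\ad\fq\subset\Lie\bQ$, we have $T_1^\perp\subset W\cap K$. So every $\lambda\in W/T_1^\perp$ has a well-defined restriction to $\fq$. The torus $T_1$ acts on the DBA $D$, and we write $D=\bigoplus_\lambda D_\lambda$ for the weight decomposition. For $\mu\in H$ let $D_\lambda(\mu)$ be the complex $(D_\lambda,\db+\mu^{0,1}\wedge)$. It is isomorphic to the complex of forms $e^\mu D_\lambda$.

\begin{lemma}\label{weights}
The complex $D_\lambda(\mu)$ is acyclic unless $\lambda+\mu\in K$.
\end{lemma}

\begin{proof}
The non-zero weight spaces of $T_1$ in $\fq$ lie in $\g'_\C$. So if $\lambda+\mu\notin K$, there is a $T_1$-fixed $Y\in\fq$ with $(\lambda+\mu)(Y)\ne0$. The centralizer of $T_1$ in $\bQ$ is the product of $T_1$ and a unipotent group. Hence the semisimple part of $\ad Y$ lies in $\Lie T_1$, and the only eigenvalue of $Y$ on a weight space of weight $\lambda$ is $\lambda(Y)$. Thus $Y$ acts invertibly on $D_\lambda(\mu)$. This action is null-homotopic, since contraction with $Y$ preserves $D_\lambda$.
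\end{proof}

We shall compare the two DBAs
\[
B=\bigoplus_{\lambda\in R/T_1^\perp}D_\lambda(-\lambda),\qquad
\mathcal T_{\Gamma'}=\bigoplus_{\mu\in P,\ e^\mu|_{\Gamma'}=1}e^\mu D\ \subset\ A^{*,*}(X_{\Gamma'}).
\]

\begin{definition}
We call $X$ \emph{tame} if, for every $\Gamma'$, all harmonic forms on $X_{\Gamma'}$ belong to $\mathcal T_{\Gamma'}$.
\end{definition}

Each $e^\mu D$ is finite dimensional and stable under $\db$ and $\db^*$. So if $X$ is tame, the inclusion $\mathcal T_{\Gamma'}\subset A^{*,*}(X_{\Gamma'})$ is a quasi-isomorphism for every $\Gamma'$.

\section{Modified Lie algebras and twisted invariant forms}\label{s:mod}

\subsection{Complex modifications}
If no real structure is required, the modification always exists.

\begin{prop}\label{cx}
There are a finite index subgroup $\tilde\Gamma\subset\Gamma$ and a $2n$-dimensional complex solvable Lie algebra $\fl$ of complex vector fields on $X_{\tilde\Gamma}$, with the following properties. The algebra $\fl$ trivializes the complexified tangent bundle, a subalgebra $\fr$ trivializes $T^{0,1}$, and for every $\Gamma'\subset\tilde\Gamma$ there are quasi-isomorphisms of DBAs
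\[
B\hookrightarrow D(\fl,\fr)\subset\mathcal T_{\Gamma'}.
\]
\end{prop}

\begin{proof}
Extend the map $R\to P$, $\kappa+\mu\mapsto\mu$, to a $\Q$-linear map $\sigma\colon W\to P$. It vanishes on $W\cap K$, hence on $T_1^\perp$. Choose a maximal torus of $\bG$ containing $T_1$, and let $\g_\C=\bigoplus_{\alpha\in W}\g_\alpha$ be its weight decomposition. Let $\tilde\Gamma$ be the common kernel in $\Gamma$ of the characters $e^{\sigma(\alpha)}$ with $\g_\alpha\neq0$, and put
\[
\fl=\bigoplus_\alpha e^{-\sigma(\alpha)}\g_\alpha .
\]
For $x\in\g_\alpha$ and $y\in\g_\beta$ we have
\[
[e^{-\sigma(\alpha)}x,e^{-\sigma(\beta)}y]=e^{-\sigma(\alpha+\beta)}\bigl([x,y]-\sigma(\beta)(x)\,y+\sigma(\alpha)(y)\,x\bigr).
\]
Since $\g_\alpha\subset\g'_\C$ for $\alpha\neq0$, the number $\sigma(\beta)(x)$ vanishes unless $\alpha=0$. The same holds with the roles of $x$ and $y$ exchanged. So $\fl$ is a Lie algebra. Its derived algebra lies in a copy of $\g'_\C$, so it is solvable.

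The space $\fq$ is the sum of its $T_1$-weight spaces $\fq_\lambda$, and $\sigma$ is defined on $W/T_1^\perp$. Hence $\fr=\bigoplus e^{-\sigma(\lambda)}\fq_\lambda$ lies in $\fl$ and trivializes $T^{0,1}$. It is a subalgebra because $J$ is integrable. Passing to the dual frame gives
\[
D(\fl,\fr)=\bigoplus_\lambda e^{-\sigma(\lambda)}D_\lambda\subset\mathcal T_{\Gamma'}.
\]
By Lemma \ref{weights}, a summand $e^\mu D_\lambda$ of $\mathcal T_{\Gamma'}$ is acyclic unless $\lambda+\mu\in K$. This condition means that $\lambda\in R/T_1^\perp$ and $\mu=-\sigma(\lambda)$. The summands satisfying it lie in $D(\fl,\fr)$ and form a sub-DBA isomorphic to $B$.
\end{proof}

\subsection{Real modifications}
To obtain a real Lie algebra with a complex structure we impose the following.

\begin{condition}\label{cond}
$J$ commutes with some maximal compact torus of $\bG(\R)$.
\end{condition}

This holds if $J$ commutes with $\Ad_s$, because the Zariski closure of $\Ad_s(G)$ is a maximal torus of $\bG$ \cite[Section 2.1]{CFK}. It holds for every $J$ if $G$ is completely solvable, because the compact torus is then trivial.

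\begin{lemma}\label{torus}
Under Condition \ref{cond} there is a torus $S\subset\bQ$, defined over $\R$, with $S^\perp\cap(R+\bar R)=0$.
\end{lemma}

\begin{proof}
The group $\bQ\cap\bar\bQ$ is defined over $\R$ and contains the given compact torus. Let $S$ be a maximal torus of $\bQ\cap\bar\bQ$ which is defined over $\R$ and contains that compact torus. The elements of $S^\perp$ vanish on a maximal compact torus of $\bG(\R)$, so they are real.

Let $\alpha\in S^\perp\cap(R+\bar R)$. We may assume that $\alpha$ comes from a character $\chi$ of $\bG$. Since $\alpha$ is real and lies in $K+\bar K+P$, we have $\alpha=\kappa+\bar\kappa$ with $\kappa\in K$. It suffices to show that $\kappa\in S^\perp$, since then $\kappa$ is real and therefore zero.

The sum $\Lie\bQ+\Lie\bar\bQ$ contains $\ad\g_\C$, and hence the derived algebra of $\Lie\bG$. The images $\mathbf A_1,\mathbf A_2$ of $\bQ,\bar\bQ$ in $\mathbf A=\bG/[\bG,\bG]$ generate $\mathbf A$, by Zariski density of $\Ad(G)$. Thus $\Lie\bG=\Lie\bQ+\Lie\bar\bQ$. As $d\chi$ vanishes on $\Lie S$, it vanishes on $\Lie\bQ\cap\Lie\bar\bQ$. So there is a linear form $\phi$ on $\Lie\bG$ which equals $0$ on $\Lie\bQ$ and $d\chi$ on $\Lie\bar\bQ$.

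We have $\phi\circ\ad=\alpha^{1,0}=\kappa$, which is closed. So $\phi$ descends to $\Lie\mathbf A$. It follows that $d\chi$ vanishes on $\Lie\mathbf A_1\cap\Lie\mathbf A_2$, and some power $\chi^k$ is trivial on $\mathbf A_1\cap\mathbf A_2$. Then $a_1a_2\mapsto\chi^k(a_2)$, for $a_i\in\mathbf A_i$, defines a character of $\bG$. It is trivial on $\bQ\supset S$ and has differential $k\phi$. Hence $\kappa\in S^\perp$.
\end{proof}

Under Condition \ref{cond} we always choose $T_1$ to contain $S$.

\begin{prop}\label{real}
Under Condition \ref{cond} there are a real solvable Lie algebra $\breve\g$ of dimension $2n$, a complex structure $\breve J$ on it, and a quasi-isomorphism of DBAs $B\hookrightarrow D(\breve\g_\C,\breve\g^{0,1})$. If $\g$ is completely solvable, so is $\breve\g$. If $J$ is abelian, so is $\breve J$.
\end{prop}

\begin{proof}
Put $R_0=R\cap\bar R$ and write $R=R_0\oplus R_1$. By Lemma \ref{torus} there is a decomposition
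\[
W=R_0\oplus R_1\oplus\bar R_1\oplus W_2,\qquad S^\perp\subset W_2=\bar W_2 .
\]
Define a new $\Q$-linear map $\sigma\colon W\to H$, commuting with conjugation, as follows. It is the identity on $R_0$, it sends $\kappa+\mu\in R_1$ to $\mu\in P$, and it vanishes on $W_2$. We claim that
\begin{equation}\label{tau}
\alpha-\sigma(\alpha)\in K\iff\alpha\in R .
\end{equation}
The implication $\Leftarrow$ is clear. For the converse we may assume that $\alpha\in\bar R_1\oplus W_2$. Then $\sigma(\alpha)\in P$, so $\alpha\in R$.

Define $\delta\colon\g_\C\to\Lie S=\Hom_\Q(W/S^\perp,\C)$ by $\delta(x)(\alpha)=\sigma(\alpha)(x)$. This map is real and vanishes on $\g'$. The graph of $-\delta$ in $\Lie S(\R)\ltimes\g$ contains the derived algebra, so it is a solvable subalgebra $\breve\g$. It is the vector space $\g$ with the bracket
\[
[x,y]_{\breve\g}=[x,y]-\delta(x)y+\delta(y)x .
\]
Since $S$ preserves $\fq$, the structure $\breve J=J$ is integrable on $\breve\g$. On forms of $S$-weight $\lambda$, the differential of $\breve\g$ is $d-\sigma(\lambda)\wedge$. Therefore
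\[
D(\breve\g_\C,\fq)=\bigoplus_\lambda D_\lambda(-\sigma(\lambda)).
\]
By Lemma \ref{weights} and \eqref{tau}, the summands with $\lambda\notin R/T_1^\perp$ are acyclic. The remaining ones form $B$.

The non-zero roots of $\breve\g$ have the form $\alpha-\sigma(\alpha)$, with $\alpha$ a root of $\g$. If $\g$ is completely solvable, then $W$ consists of real forms and $R_1=0$, so these roots are real. If $\fq$ is abelian, every $T_1$-weight $\lambda$ of $\fq$ vanishes on $\fq$, by the proof of Lemma \ref{weights}. Then $\sigma(\lambda)\in K$ by \eqref{tau}, and so $\delta(x)y=0$ for all $x,y\in\fq$.
\end{proof}

\section{Dolbeault cohomology of finite covers}\label{s:cov}

Let $\Xi(\Gamma')$ be the set of unitary characters of $N$ which are trivial on $\Gamma'\cap N$ and invariant under conjugation by $\Gamma'$. For $\psi\in\Xi(\Gamma')$ put
\[
V_\psi=\{f\in C^\infty(X_{\Gamma'}):f(xg)=\psi(x)f(g)\text{ for all }x\in N,\ g\in G\}.
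\]
This space is right-invariant. An element $Y\in\fn_\C$ acts on it as multiplication by the function $g\mapsto d\psi(\Ad_gY)$.

\begin{lemma}\label{rot}
If $\psi\in\Xi(\Gamma')$ is not invariant under $G$, then $D(V_\psi)$ is acyclic.
\end{lemma}

\begin{proof}
The group $G$ acts on the orbit of $\xi=d\psi$ through the compact torus $G/\Gamma'N$. Hence $\xi=\sum\xi_\alpha$, with $\alpha\in P$ and $\xi_\alpha\circ\Ad_g=e^\alpha(g)\xi_\alpha$. Since $\xi$ is imaginary, $\bar\xi_\alpha=-\xi_{-\alpha}$. By hypothesis $\eta=\xi_\alpha$ is non-zero for some $\alpha\ne0$.

Choose $x_0\in\g_\C$ with $\alpha(x_0)=1$, and extend $\eta$ from $\fn_\C$ to $\g_\C$ by $\eta(x)=\eta([x_0,x])$. The Jacobi identity gives
\[
\eta([x,y])=\alpha(x)\eta(y)-\alpha(y)\eta(x)\qquad(x,y\in\g_\C).
\]
The conjugate formula holds for $\bar\eta$, with $-\alpha$ in place of $\alpha$. Suppose that both $\eta$ and $\bar\eta$ vanish on $[\fq,\fq]$. Then their restrictions to $\fq$ are multiples of $\alpha|_\fq$. But $\alpha,\eta,\bar\eta$ are linearly independent, so their span contains a $3$-dimensional real space of real forms. This space would inject into the complex line $\C\alpha|_\fq$, which is absurd.

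So, after possibly replacing $\alpha$ by $-\alpha$, the form $\xi_\alpha$ is non-zero on $[\fq,\fq]\subset\fn_\C$. The non-zero restrictions of the $\xi_\beta$ to $[\fq,\fq]$ are eigenvectors of $\fq$ for the distinct characters $\beta|_\fq$, so they are linearly independent. Choose $Y\in[\fq,\fq]$ with $\xi_\alpha(Y)=1$ and $\xi_\beta(Y)=0$ for $\beta\ne\alpha$. Then $Y$ acts on $V_\psi$ as multiplication by $e^\alpha$, and (F1) applies.
\end{proof}

\begin{prop}\label{bounded}
If the Hodge numbers of the finite covers of $X$ are bounded, then $X$ is tame.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the union of the spaces of harmonic forms of all the $X_{\Gamma'}$. The union is directed. So by hypothesis $\mathcal H$ is finite dimensional and equals the space of harmonic forms of one cover $X_{\Gamma_1}$.

We use the following observation twice. Let $M\subset G$ be a connected Lie subgroup, and suppose that $L_x^*\mathcal H\subset\mathcal H$ for a dense set of $x\in M$. Then $M$ acts on $\mathcal H$, by continuity, and it preserves the supremum norm. The closure of its image is compact, connected and solvable, hence a torus. So $\mathcal H$ is a sum of unitary characters of $M$.

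\smallskip
\emph{Step 1: translations by $N$.} For $k\geq1$, the subgroup generated by $\{x\in N:x^k\in\Gamma\}$ is a lattice of $N$ containing $\Gamma\cap N$, by Malcev's theory \cite[Chapter II]{Rag}. It is normalized by $\Gamma$, so together with $\Gamma$ it generates a group in which $\Gamma$ has finite index. Hence every $x\in N$ with a power in $\Gamma$ commensurates $\Gamma$, and $L_x^*\mathcal H\subset\mathcal H$. Such elements are dense in $N$. Therefore $\mathcal H=\bigoplus\mathcal H_\psi$, where $N$ acts on $\mathcal H_\psi\ne0$ by a unitary character $\psi$.

Since $\Gamma_1$ acts trivially on $\mathcal H$, we have $\psi\in\Xi(\Gamma_1)$, and the forms in $\mathcal H_\psi$ have coefficients in $V_\psi$. By Lemma \ref{rot} and (F2), each $\psi$ is invariant under $G$.

\smallskip
\emph{Step 2: translations by $G$.} As $\psi$ is $G$-invariant, $b(g,h)=\psi(ghg^{-1}h^{-1})$ is bimultiplicative on $G\times G$. It is trivial on $N\times G$ and on $\Gamma_1\times\Gamma_1$. Let $g\in G$ satisfy $g^k\in\Gamma_1N$ for some $k\ge1$. For $f\in V_\psi$ and $\gamma\in\Gamma_1$ we have
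\[
f(g\gamma h)=b(g,\gamma)f(gh),\qquad b(g,\gamma)^k=b(g^k,\gamma)=1 .
\]
So the harmonic forms in $L_g^*\mathcal H_\psi$ are invariant under a finite index subgroup of $\Gamma_1$, and they belong to $\mathcal H$. Such elements $g$ are dense in $G$.

Hence $\mathcal H$ is spanned by forms $\omega$ with $L_g^*\omega=e^\mu(g)\omega$ for all $g\in G$, where $e^\mu$ is unitary. Such a form lies in $e^\mu D$, and $e^\mu$ is trivial on $\Gamma_1$. Finally, if an element of $\mathcal T_{\Gamma_1}$ is invariant under $\Gamma'$, it lies in $\mathcal T_{\Gamma'}$.
\end{proof}

\section{Nilpotent ideals and holomorphic Mostow fibrations}\label{s:most}

We now give a sufficient condition for tameness which does not involve the lattice. The relevant complex subgroup need not have closed orbits in $X$, so we need a version of the theorem of \cite{HST} for representations.

Let $M$ be a simply connected nilpotent Lie group. A smooth representation $\pi$ of $M$ on a Fr\'echet space $V$ has \emph{polynomial growth} if every continuous seminorm satisfies $|\pi(x)v|\le c(x)|v|'$, for some continuous seminorm $|\cdot|'$ and some polynomial $c$ on $M$.

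\begin{lemma}\label{temp}
Suppose that $M$ has a left-invariant complex structure, and let $V$ be a smooth Fr\'echet representation of polynomial growth. If $H^*(\fm,V)=0$, then $H^*(\fm^{0,1},V)=0$.
\end{lemma}

\begin{proof}
Put $\fr=\fm^{0,1}$ and $m=\dim_\C\fr$. There is a biholomorphism $M\to\C^m$ which is polynomial, with polynomial inverse, in real coordinates \cite{HRSTW,HST}. Indeed, the orbit map
\[
M_\C\to M_\C/\exp\fr\times M_\C/\exp\bar\fr
\]
has trivial stabilizer, so its image is open. The image is also closed, being an orbit of a unipotent group on an affine variety. So the map is an isomorphism, and we take real points. Haar measure then corresponds to Lebesgue measure, and invariant frames differ from coordinate frames by polynomial matrices with polynomial inverses.

For the Schwartz spaces in one variable we have the exact sequences
\[
0\to\mathcal S(\R)\xrightarrow{\,d/dx\,}\mathcal S(\R)\to\C\to0,\qquad
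0\to\mathcal S(\C)\xrightarrow{\,\partial/\partial\bar z\,}\mathcal S(\C)\to\C[z]^*\to0,
\]
where the surjections are given by integration. After a Fourier transform, exactness of the second one says that $f\mapsto(\partial_{\bar\zeta}^kf(0))_{k\ge0}$ is surjective with kernel $\zeta\mathcal S(\C)$. This follows from Borel's lemma and the divisibility of flat functions by $\zeta$. All these spaces are nuclear Fr\'echet spaces, so the sequences stay exact after completed tensor product with any Fr\'echet space \cite{Gro}. Apply this one variable at a time, for forms with coefficients in $\mathcal S(M,V)$. We obtain:
\begin{enumerate}
\item[(i)] the de Rham complex has cohomology only in degree $2m$, equal to $V$;
\item[(ii)] the complex of $(0,*)$-forms has cohomology only in degree $m$, equal to $\Hom(\mathcal P,V)$, where $\mathcal P$ is the space of holomorphic polynomials.
\end{enumerate}

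Let $M$ act on $\mathcal S(M,V)$ by $(xF)(g)=\pi(x)F(x^{-1}g)$, and let $\fr$ act by left-invariant vector fields. The two actions commute. We compute the cohomology of $\mathcal C=C^*(\fm_\C\oplus\fr,\mathcal S(M,V))$ in two ways.

By polynomial growth, $F(g)\mapsto\pi(g)^{-1}F(g)$ is an automorphism of $\mathcal S(M,V)$. It turns the action of $M$ into plain left translation, and the action of $Y\in\fr$ into $Y+\pi(Y)$. So (i) gives $H^{j+2m}(\mathcal C)=H^j(\fr,V)$.

On the other hand, (ii) gives $H^{j+m}(\mathcal C)=H^j(\fm,\Hom(\mathcal P,V))$. Now $\mathcal P$ is an increasing union of finite dimensional unipotent $M$-modules $\mathcal P_k$. Each $\Hom(\mathcal P_k,V)$ is an iterated extension of copies of $V$, so its cochain complex is acyclic. These complexes form a tower with surjective maps, so their inverse limit is acyclic too. Hence $H^*(\mathcal C)=0$.
\end{proof}

\begin{theorem}\label{tame}
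If $J\g'\subset\fn$, then $X$ is tame.
\end{theorem}

\begin{proof}
The hypothesis does not involve the lattice, so it suffices to consider harmonic forms on $X$ itself. The space $\fm=\g'+J\g'\subset\fn$ is a $J$-invariant nilpotent ideal of $\g$, and $\fm^{0,1}$ is an ideal of $\fq$. Put
\[
\ff=[\fn,\fn]+\sum_{\gamma\in\Gamma}(\Ad_\gamma-1)\fn\ \subset\ \g'\subset\fm .
\]
This is an ideal of $\g$, because $G$ acts on $\fn/[\fn,\fn]$ through an abelian group. It is rational with respect to $\Gamma\cap N$. So the orbits of $F=\exp\ff$ on $X$ are compact nilmanifolds, namely the fibres of $X\to\Gamma F\backslash G$.

Let $V\subset C^\infty(X)$ consist of the functions with mean zero on each fibre. By Nomizu's theorem, the forms on a fibre whose coefficients have mean zero constitute an acyclic complex. The fibrewise Laplacian is thus invertible on them, and its inverse depends smoothly on the fibre. Hence $H^*(\ff,V)=0$, and $H^*(\fm,V)=0$ by the Hochschild--Serre spectral sequence.

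The right action of $M=\exp\fm$ on $V$ has polynomial growth, since $\Ad_x$ is polynomial in $x\in M$. Lemma \ref{temp} gives $H^*(\fm^{0,1},V)=0$. As $\fm^{0,1}$ acts nilpotently on $\bigwedge\fq^\perp$, we also get $H^*(\fm^{0,1},V\otimes\bigwedge\fq^\perp)=0$. By Hochschild--Serre again, $D(V)$ is acyclic. By (F2), harmonic forms have $F$-invariant coefficients.

The compact torus $N/F(\Gamma\cap N)$ acts by left translations on the $F$-invariant functions on $X$. Its weight spaces are the $V_\psi$ with $\psi\in\Xi(\Gamma)$. If $\psi$ is not $G$-invariant, $D(V_\psi)$ is acyclic by Lemma \ref{rot}. If $\psi$ is $G$-invariant, each $Y\in\fn_\C$ acts on $V_\psi$ by the scalar $d\psi(Y)$. When $d\psi$ is non-zero on $\fm$, it is non-zero on $\fm^{0,1}$, and then $D(V_\psi)$ is acyclic by (F1).

So the coefficients of harmonic forms are annihilated by $\fm\supset\g'$. They are therefore functions on the compact torus $G/\overline{\Gamma[G,G]}$. The Fourier components of a harmonic form are harmonic, so only finitely many are non-zero, and the form lies in $\mathcal T_\Gamma$.
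\end{proof}

\begin{rem}\label{classes}
The hypothesis $J\g'\subset\fn$ holds in each of the following cases.
\begin{enumerate}
\item $J\fn=\fn$, that is, the Mostow fibration is a holomorphic submersion. It need not be locally trivial.
\item $J$ is abelian. Then $\g'$ is abelian, by It\^o's argument for a sum of two abelian subalgebras. The product $x\cdot y=[Jx,y]$ on $\g'$ is commutative and its multiplication operators commute, so it is associative. By unimodularity all multiplication operators have trace zero. Hence so do their powers, and they are nilpotent. Thus $Jx\in\fn$ for $x\in\g'$.
\item $X$ satisfies the $\partial\db$-lemma. For $\alpha\in H$, the invariant $(1,1)$-form $d\alpha^{1,0}$ equals $\partial\db f$ for some $f$, and averaging shows that it vanishes. Thus $J\g'=\g'$.
\end{enumerate}
\end{rem}

\section{Dolbeault cohomology and modifications}

We can now prove the main result.

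\begin{theorem}\label{main}
For every complex solvmanifold $X=\Gamma\backslash G$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Hodge numbers of the finite covers of $X$ are bounded.
\item[(b)] $h^{p,q}(X_{\Gamma'})\le\binom np\binom nq$ for all $p,q$ and all $\Gamma'$.
\item[(c)] $X$ is tame.
\item[(d)] Some finite cover $X_{\tilde\Gamma}$ carries a complex solvable Lie algebra $\fl$ of complex vector fields trivializing the complexified tangent bundle, with a subalgebra $\fr$ trivializing $T^{0,1}$, such that $D(\fl,\fr)\subset A^{*,*}(X_{\Gamma'})$ is a quasi-isomorphism for all $\Gamma'\subset\tilde\Gamma$.
\end{enumerate}
In this case $\bigwedge\fl^*$ also computes the Fr\"olicher spectral sequence, from $E_1$ on, and the de Rham cohomology of $X_{\Gamma'}$ for all $\Gamma'\subset\tilde\Gamma$.

If Condition \ref{cond} holds, in particular if $G$ is completely solvable, these conditions are also equivalent to each of the following.
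\begin{enumerate}
\item[(e)] There are a finite index subgroup $\tilde\Gamma$ and a real solvable Lie algebra $\breve\g$ of dimension $2n$, with a complex structure $\breve J$, whose Dolbeault algebra is quasi-isomorphic as a DBA to $A^{*,*}(X_{\Gamma'})$ for all $\Gamma'\subset\tilde\Gamma$.
\item[(f)] The statement $(*)$ holds for every finite cover of $X$.
\end{enumerate}
In {\rm(e)} one can take $\breve\g$ completely solvable if $\g$ is, and $\breve J$ abelian if $J$ is.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(c) is Proposition \ref{bounded}, and (c)$\Rightarrow$(d) follows from Proposition \ref{cx}. If (d) holds, then
\[
h^{p,q}(X_{\Gamma'})\le h^{p,q}(X_{\Gamma'\cap\tilde\Gamma})\le\dim D^{p,q}(\fl,\fr)=\tbinom np\tbinom nq ,
\]
which is (b). Clearly (b) implies (a). In (d), the inclusion $\bigwedge\fl^*\subset A^*(X_{\Gamma'})$ is a map of filtered complexes which is an isomorphism on $E_1$. So it is an isomorphism on all later pages and on cohomology.

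Assume Condition \ref{cond} and (c). Propositions \ref{cx} and \ref{real} give quasi-isomorphisms of DBAs
\[
D(\breve\g_\C,\breve\g^{0,1})\longleftarrow B\longrightarrow A^{*,*}(X_{\Gamma'})\qquad(\Gamma'\subset\tilde\Gamma).
\]
This proves (e) and the last sentence. Finally (e) implies (f), and (f) implies (b) because Hodge numbers do not decrease in finite covers.
\end{proof}

Together with Theorem \ref{tame}, this gives the following extension of \cite[Theorem 6.4]{CFK}.

\begin{cor}\label{cor}
If $J[\g,\g]\subset\fn$, then {\rm(d)} holds for every lattice of $G$. If in addition $J$ commutes with a maximal compact torus of $\bG(\R)$, for instance if $G$ is completely solvable, then {\rm(e)} holds for every lattice of $G$.
\end{cor}

\begin{rem}
The real model cannot in general compute de Rham cohomology as well. For a suitable lattice, the complex parallelizable Nakamura manifold has $h^{p,q}=\binom3p\binom3q$ \cite{K2}. This forces $\breve\g$ to be abelian, although $b_1(X)=2$. The pair $(\fl,\fr)$ computes both cohomologies.
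\end{rem}

\section{Solvmanifolds without Lie algebra models}

Fix $t_0>0$ and a lattice $L_0\subset\R^2$ preserved by $\diag(e^{t_0},e^{-t_0})$. Put $L=L_0+iL_0\subset\C^2$. We write $W_j$ for the left-invariant vector field equal to $\partial/\partial w_j$ at the identity. For a complex coordinate $z$ we write $Z=\partial/\partial z$, and we denote the form $dz$ simply by $z$.

\begin{ex}[A threefold with bounded Hodge numbers]\label{ex3}
Let $G=\C\ltimes\C^2$, where $z$ acts by $\diag(e^z,e^{-z})$, and let $\Gamma=(t_0\Z+2\pi i\Z)\ltimes L$. Define $J$ by
\[
\fq=\langle Z+W_1,\ \bar Z-\bar W_1,\ \bar W_2\rangle .
\]
This is a subalgebra complementary to $\bar\fq$. Kanda \cite{Kan} found a non-Stein left-invariant complex structure on this group. The present one is of the same kind, since $(G,J)$ is the universal cover of $(\C^2\setminus\R^2)\times\C$. Our concern is its cohomology.

A non-zero vector $\eta$ of the lattice dual to $L_0$ satisfies $|\eta_1\eta_2|\ge c>0$, because its orbit under $\diag(e^{t_0},e^{-t_0})$ stays away from $0$. Hence the non-zero frequencies $\xi\in\C^2$ of the torus $\C^2/(\Gamma'\cap\C^2)$ satisfy $|\xi_2|\ge c'/|\xi|$. So $\bar W_2=e^{-\bar z}\partial/\partial\bar w_2$ is bijective on the smooth functions with mean zero along these tori. By (F1) and (F2), $X$ is tame.

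The abelian algebra $\fq_0=\langle Z+W_1,\bar Z-\bar W_1\rangle$ acts diagonally on $\fq^\perp$ with weights $-z,-\bar z,z$, and on the dual of $\bar W_2$ with weight $\bar z$. The element $\bar W_2$ acts trivially on $\fq^\perp$. So $e^\mu D$ is a sum of Koszul complexes of $\fq_0$, one for each monomial in these four generators. A monomial of weight $jz+k\bar z$ contributes only if $\mu=-jz-k\bar z$. This form is imaginary exactly when $j+k=0$, and then $e^\mu$ is trivial on $\Gamma$. Therefore every finite cover has
\[
\sum h^{p,q}u^pv^q=(1+v)^2(1+2u^2+2uv+u^3v).
\]
In particular $h^{0,1}=2$, $h^{0,3}=0$, $h^{1,3}=2$ and $h^{3,3}=1$.

Suppose that a $6$-dimensional real Lie algebra with a complex structure has these four Hodge numbers. Let $\fk$ be its complexification and $\fr$ its $(0,1)$-part. The first two numbers show that $\fr$ is not unimodular and has a one-dimensional derived algebra. So $\fr=\langle a,b,c\rangle$, with $[a,c]=c$ and $b$ central in $\fr$. Put $\theta=\operatorname{tr}\ad_\fr$. For a finite dimensional $\fr$-module $E$, the dual of $H^3(\fr,E)$ is the subspace of $E^*$ on which $\fr$ acts by $-\theta$. So $h^{1,3}=2$ says that $\fr$ acts by $-\theta$ on a plane in $\fk/\fr$. Then $h^{3,3}=1$ says that it acts by $\theta$ on the quotient line.

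The generalized eigenspaces of $\ad a$ therefore give a grading $\fk=\fk_{-1}\oplus\fk_0\oplus\fk_1$ by planes, with
\[
\fk_0=\langle a,b\rangle,\qquad \ad a|_{\fk_{-1}}=-1,\qquad [b,\fk_{-1}]=0,\qquad [b,\fk_1]\subset\C c .
\]
The centre of $\fk$ lies in $\fk_0\subset\fr$ and is stable under conjugation, so it is zero. Hence $[b,c']=c$ for some $c'\in\fk_1$. By the Jacobi identity $[c,\fk_{-1}]=0$, so $\mathfrak i=\langle b,c\rangle$ is an ideal of $\fk$.

The ideal $\bar{\mathfrak i}$ is graded and meets $\fr$ trivially, so it commutes with $\mathfrak i$. The centralizer of $b$ in $\fk_0\oplus\fk_1$ is $\fr$, and it follows that $\bar{\mathfrak i}=\fk_{-1}$. Then $\fk_{\pm1}$ and $b$ act trivially on this ideal, and $a$ acts by $-1$. So $\fk$ acts by scalars on $\bar{\mathfrak i}$, and hence on $\mathfrak i$. This contradicts $[b,c']=c$.
\end{ex}

For the next example we need the Golod--Shafarevich inequality for Lie algebras, which is due to Koch \cite{Koch} in the nilpotent case. We recall the proof.

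\begin{lemma}\label{GS}
A finite dimensional complex Lie algebra $\fr$ with $b_1\ge3$ satisfies $4b_2>b_1^2$.
\end{lemma}

\begin{proof}
By the five-term exact sequence, passing to the largest nilpotent quotient preserves $b_1$ and does not increase $b_2$. So let $\fr$ be nilpotent. By Hopf's formula, it has a presentation with $b_1$ generators and $b_2$ relations of order at least two, valid modulo every term of the lower central series of the free Lie algebra. Let $I$ be the augmentation ideal of the enveloping algebra $U$, and put $c_k=\dim U/I^k$, with $c_k=0$ for $k\le0$. The presentation gives exact sequences
\[
(U/I^{k-2})^{b_2}\to(U/I^{k-1})^{b_1}\to I/I^k\to0 .
\]
Hence $c_k-b_1c_{k-1}+b_2c_{k-2}\ge1$ for $k\geq1$. The $c_k$ grow polynomially, so
\[
(1-b_1t+b_2t^2)\sum_k c_kt^k>0\qquad(0<t<1).
\]
Take $t=2/b_1$.
\end{proof}

\begin{ex}[Unbounded Hodge numbers]\label{ex4}
Let $n\ge4$, $m=n-2$ and $d=3m$. Consider the completely solvable group and its lattice
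\[
G=H_3(\R)\times(\R\ltimes\C^2)\times\C^{n-4},\qquad
\Gamma=H_3(\Z)\times(t_0\Z\ltimes L)\times\Z[i]^{n-4},
\]
where $t\in\R$ acts by $\diag(e^t,e^{-t})$. Let $U_1$, $U_2$ and $C=[U_1,U_2]$ be the standard basis of the Heisenberg algebra, and let $A=\partial/\partial t$. Define $J$ by $\fq=\fq_0\ltimes\mathfrak a$, where
\[
\fq_0=\Bigl\langle U_1+iU_2,\ A+\frac{i}{2\pi d}\,C\Bigr\rangle\oplus(\C^{n-4})^{0,1},\qquad\mathfrak a=\langle\bar W_1,\bar W_2\rangle .
\]
Then $X_{\Gamma'}$ is fibred in complex $2$-tori over a nilmanifold $\Delta\backslash G_0$, where $G_0=G/\C^2$. The latter is a principal torus bundle, under the centre of $G_0$, over an elliptic curve $E'$ covering $\C/\Z[i]$.

The functions with mean zero along the $2$-tori have no $\mathfrak a$-cohomology. Hence
\[
H^{0,*}(X_{\Gamma'})=H^*\bigl(\fq_0,\ C^\infty(\Delta\backslash G_0)\otimes\textstyle\bigwedge\mathfrak a^*\bigr).
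\]
The element $A$ acts on $\bigwedge\mathfrak a^*$ with eigenvalue $\epsilon=0$ in degrees $0$ and $2$, and with eigenvalues $\epsilon=\pm1$ in degree $1$.

By (F2) we may treat each character of the centre of $G_0$ separately. If $A$ and $C$ act on functions by $ia$ and $ib$, then $A+\frac{i}{2\pi d}C$ acts by $ia-\frac b{2\pi d}+\epsilon$. So for each $\epsilon$ only one character contributes: it has $a=0$ and $b=2\pi d\epsilon$, and it is trivial on $\C^{n-4}$. This character is trivial on the central part of the lattice. Its weight space consists of the sections of a line bundle on $E'$, with $\db$-operator $U_1+iU_2$. For $\epsilon=0$ the bundle is trivial. For $\epsilon=\pm1$ we get two bundles, of degrees $d'$ and $-d'$, where $d'=d\cdot\deg(E'\to\C/\Z[i])$. The other $n-3$ generators of $\fq_0$ act by zero. By Riemann--Roch,
\[
\sum_qh^{0,q}v^q=(1+v)^{n-3}\bigl((1+v^2)(1+v)+d'v(1+v)\bigr)=(1+v)^m(1+d'v+v^2).
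\]
So $h^{0,1}=d'+m$ is unbounded. Moreover, since $d'\ge3m$ and $m\geq2$,
\[
(h^{0,1})^2-4h^{0,2}=(d'-m)^2-2m(m-1)-4>0 .
\]
For any pair $(\fl,\fr)$ we have $h^{0,q}=b_q(\fr)$. By Lemma \ref{GS}, no finite cover of $X$ has the Hodge numbers of a finite dimensional pair. Note that $J$ commutes with $\Ad_s$ in this example.
\end{ex}

\begin{ex}[A holomorphic Mostow fibration]\label{exM}
Let $G=\C\ltimes\C^3$, where $z$ acts by $\diag(e^z,e^{z-\bar z},e^{-\bar z})$. Let $\Gamma=(t_0\Z+2\pi i\Z)\ltimes L'$, where $L'$ is the sum of $L$, placed in the coordinates $w_1,w_3$, and of $\Z[i]$, placed in the coordinate $w_2$. Define $J$ by
\[
\fq=\langle\bar Z+W_1,\ W_2+W_3,\ \bar W_1+\bar W_2,\ \bar W_3\rangle .
\]
Then $J\fn=\fn$, so $X$ is tame by Theorem \ref{tame}. Let $\omega_j$ be the invariant forms dual to the $W_j$. The space $\fq^\perp$ has the basis $z$, $\phi_1=\omega_1-\bar z$, $\phi_2=\omega_2-\omega_3$, $\phi_3=\bar\omega_2-\bar\omega_1$, and
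\[
d\phi_1=-z\wedge\omega_1,\qquad d\phi_2=\bar z\wedge\phi_2-z\wedge\omega_2,\qquad d\phi_3=-\bar z\wedge\phi_3+z\wedge\bar\omega_2 .
\]

The torus $T_1$ generated by $\ad\bar Z$ preserves $\fq$. It is maximal in $\bQ$, because $\bG$ has rank two and $\fq\cap\fn_\C$ is not a sum of root spaces. Since $z\in K$ and $e^{\bar z-z}$ is trivial on $\Gamma$, we have $R=W$, and $\tilde\Gamma=\Gamma$ in Proposition \ref{cx}. So $B$ computes the Dolbeault cohomology of every finite cover. It is obtained from $D$ by deleting the terms given by the diagonal action of $\bar Z$. Thus all $(0,1)$-generators of $B$ are closed, and
\[
\db z=0,\qquad\db\phi_j=z\wedge\eta_j\quad(j=1,2,3),
\]
with linearly independent $(0,1)$-generators $\eta_j$. Hence $h^{0,1}=4$, $h^{1,0}=1$, $h^{1,4}=3$ and $h^{4,4}=1$.

Suppose that an $8$-dimensional real Lie algebra with a complex structure has these four Hodge numbers. Let $\fr$ be its $(0,1)$-part and $E=\fr^\perp$. Since $h^{0,1}=4$, the algebra $\fr$ is abelian and $dE\subset E\wedge\bar E$. Since $h^{1,4}=\dim E/\fr E=3$, we have $\fr E=\C\phi$ for some $\phi\neq0$. Since $h^{4,4}=1$, the action of $\fr$ on $E$ is traceless, so $\fr\phi=0$. Therefore
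\[
d\omega=\phi\wedge\overline{\nu(\omega)}\qquad(\omega\in E)
\]
for an antilinear map $\nu\colon E\to E$. Its kernel is $\C\phi$, because $h^{1,0}=1$. Now $0=d^2\omega=-\phi\wedge\bar\phi\wedge\nu^2(\omega)$ gives $\nu^2E\subset\C\phi$, so $\nu^3=0$. This is impossible for a map with one-dimensional kernel on a space of dimension $4$.
\end{ex}

\begin{theorem}\label{false}
The statement $(*)$ holds for all complex solvmanifolds of dimension $n$ if and only if $n\le2$. Moreover:
\begin{enumerate}
\item in dimension $3$ it can fail although the Hodge numbers of the finite covers are bounded;
\item in each dimension $n\ge4$ it can fail with $G$ completely solvable and $J$ commuting with $\Ad_s$, even if $\breve\g$ is allowed to have any finite dimension;
\item in dimension $4$ it can fail although $J\fn=\fn$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions (1), (2), (3) are Examples \ref{ex3}, \ref{ex4}, \ref{exM}. For $n=1$ the group $G$ is abelian. For $n=2$, Hasegawa's classification \cite{Has} shows that $X$ is an Inoue surface or is finitely covered by a complex torus or a primary Kodaira surface. The last two are nilmanifolds with invariant complex structures, and invariant forms compute their Dolbeault cohomology \cite{CFGU}. An Inoue surface has $\sum h^{p,q}=\sum b_k=4$. The Dolbeault cohomology of $(\g,J)$ injects into that of $X$, and its dimension is at least $\sum b_k(\g)\ge4$, since $\g$ is solvable and unimodular. So the two agree.
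\end{proof}

Thus Condition \ref{cond} cannot be omitted from Theorem \ref{main} or from Corollary \ref{cor}. In Examples \ref{ex3} and \ref{exM} the complex model $(\fl,\fr)$ exists, but no real model of dimension $2n$ does.

\end{document}
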